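\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\calC}{\mathcal{C}}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\from}{\colon}
\newcommand{\bdy}{\partial}
\newcommand{\punS}{S^{\circ}}
\newcommand{\punSig}{\Sigma^{\circ}}
\newcommand{\hatSig}{\widehat{\Sigma}}

\newcommand{\Degree}{\mathsf{d}}
\newcommand{\Dist}{\mathsf{D}}
\newcommand{\Num}{\mathsf{N}}
\newcommand{\Quasi}{\mathsf{Q}}
\newcommand{\Univ}{\mathsf{C}}
\newcommand{\Euler}{\mathsf{x}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{Thm:Cover}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
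\newtheorem{remark}[equation]{Remark}
\newtheorem{problem}[equation]{Problem}

\begin{document}

\title{Counting lifts and the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rafi and Schleimer showed that an orbifold covering induces a
quasi-isometric embedding of curve complexes.  We give a short
elementary proof.  As a corollary, the quasi-isometry constant is at
most a universal multiple of the degree of the covering.
\end{abstract}

\maketitle

\section{Introduction}

Lifting to a finite cover can bring two curves closer together in the
curve complex~\cite{Hempel01}.  Rafi and
Schleimer~\cite{RafiSchleimer09} proved that the effect is limited: for
any orbifold covering, lifting is a quasi-isometric embedding.

Their proof estimates distance by means of Teichm\"uller geodesics and
subsurface projections.  Tang~\cite{Tang12} gave a second proof, for
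covers of surfaces.  It is brief, but rests on a comparison between the
curve complex and electrified hyperbolic three-manifolds that comes from
the proof of the ending lamination theorem.  Aougab, Patel and
Taylor~\cite{APT22} reproved that comparison using sweepouts and
Margulis tubes, and so made Tang's argument effective.  Futer and
Schleimer~\cite{FuterSchleimer14} had earlier used quasi-Fuchsian
manifolds to treat arc complexes of once-punctured surfaces.  Each of
these arguments first finds a geometric model for distance and then
lifts the model.  This suggests:

\begin{problem}
\label{Prob:Direct}
Prove the Rafi--Schleimer theorem by cut-and-paste on the surface
itself.
\end{problem}

We do this here (Theorem~\ref{Thm:Cover}), allowing boundary, orbifold
points and Farey graphs.  The tools are the bigon criterion, Euler
characteristic, the Gauss--Bonnet formula, and the surgery bound on
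distance by intersection number.  Hyperbolicity of the curve complex is
not needed.

The main step, Proposition~\ref{Prop:Estimate}, bounds the distance
between curves $a$ and $b$ that have disjoint lifts $\alpha$ and
$\beta$.  Take an arc of $a$ and count how many of its lifts meet
$\beta$.  The count is positive and is less than the degree.  Unless we
are already close to $b$, a bounded move in the curve complex replaces
the arc by a subarc with a smaller count.  So the number of moves is
less than the degree.  The argument still works when $\alpha$ and
$\beta$ jump between sheets a few times.  Every closed geodesic in the
cover runs alongside such a broken lift (Lemma~\ref{Lem:Shadow}), and so
paths in the curve complex can be pushed down, one edge at a time.

As an application, using an estimate of Aougab~\cite{Aougab13}, we find
that the constant is linear in the degree and independent of the
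topology (Corollary~\ref{Cor:Uniform}).

\subsection*{Sources}
Moving from $a$ to $b$ by shortening an arc of one curve while
lengthening an arc of the other is the idea behind the unicorn paths of
Hensel, Przytycki and Webb~\cite{HPW15} and the bicorn curves of
Przytycki and Sisto~\cite{PrzytyckiSisto17}; see also
Hatcher~\cite{Hatcher91}.  The rectangles in Lemma~\ref{Lem:Many} are
the familiar ones associated to a first return map.
Lemma~\ref{Lem:Fill} follows an argument of Bowden, Hensel and
Webb~\cite[Section~3]{BHW22}.  A different way of pushing curves down a
cover, by minimizing intersection numbers, is studied by
Tang~\cite{Tang17}.

\section{Statements}
\label{Sec:Statements}

Let $S$ be a compact connected orientable two-orbifold of negative
orbifold Euler characteristic.  Deleting the boundary and the orbifold
points leaves a punctured surface $\punS$.  A {\em trivial disk} is an
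embedded disk with at most one puncture.  A {\em curve} is a simple
closed curve in $\punS$.  It is {\em essential} if it bounds no trivial
disk; thus peripheral curves count as inessential.

\begin{definition}
The vertices of the {\em curve complex} $\calC(S) = \calC(\punS)$ are
the isotopy classes of essential curves.  Distinct vertices $a, b$ are
joined by an edge when their intersection number $i(a,b)$ is zero.  If
$\punS$ is a once-punctured torus or a four-punctured sphere we instead
require $i(a,b) = 1$ or $i(a,b) = 2$, respectively, and obtain the Farey
graph.  We use only the one-skeleton, with its graph metric $d_S$.
\end{definition}

We take the following standard facts for granted.
\begin{itemize}
\item[(A)]
Transverse essential curves are in minimal position if and only if they
form no bigon.  In that case, a lift of one to the universal cover meets
a lift of the other at most once~\cite[Section~1.2]{FarbMargalit12}.
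\item[(B)]
In a complete hyperbolic metric of finite area, each essential curve is
isotopic to a unique geodesic.  Disjoint non-isotopic curves have
disjoint geodesics~\cite[Chapter~1]{FarbMargalit12}.
\item[(C)]
$d_S(a,b) \leq 2\,i(a,b) + 1$.  See~\cite[Lemma~2.1]{MasurMinsky99}; in
the Farey graph this follows from the Euclidean algorithm.
\end{itemize}
Set $\Euler = |\chi(\punS)| \geq 1$ and
\[
\Dist = \max \{\, d_S(a,b) \mid i(a,b) \leq 2000\,\Euler \,\}.
\]
By (C) we have $\Dist \leq 4000\,\Euler + 1$.

\subsection*{Coverings}

Fix an orbifold covering $P \from \Sigma \to S$ of finite degree
$\Degree$, with $\Sigma$ connected.  To avoid trivialities, assume that
$\Degree \geq 2$ and that $\calC(S)$ is not empty.  The {\em covering
relation} $\Pi \from \calC(S) \to \calC(\Sigma)$ assigns to $a$ the set
of components of $P^{-1}(a)$.

\begin{lemma}
\label{Lem:Defined}
If $a$ is essential then so is each component of $P^{-1}(a)$.
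\end{lemma}

\begin{proof}
If not, an innermost inessential component cuts off from $\Sigma$ a
piece $E$ that is either a disk with at most one orbifold point or a
collar of a boundary circle.  This piece covers a component $E'$ of $S$
cut along $a$.  In the first case $E'$ has positive orbifold Euler
characteristic, so is a disk with at most one orbifold point.  In the
second case $E'$ has orbifold Euler characteristic zero and has boundary
on both $a$ and $\bdy S$, so is a collar.  Either way $a$ is
inessential.
\end{proof}

The relation $\Pi$ is a {\em $\Quasi$--quasi-isometric embedding} if
\[
d_\Sigma(\alpha, \beta) \leq \Quasi\, d_S(a,b) + \Quasi
\quad\text{and}\quad
d_S(a,b) \leq \Quasi\, d_\Sigma(\alpha, \beta) + \Quasi
\]
whenever $\alpha \in \Pi(a)$ and $\beta \in \Pi(b)$.  We shall prove:

\begin{maintheorem}
The relation $\Pi \from \calC(S) \to \calC(\Sigma)$ is a
$\Quasi$--quasi-isometric embedding for $\Quasi = 10\,\Degree\Dist$.  In
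particular, $\Quasi$ is determined by $\Degree$ and the topology of $S$.
\end{maintheorem}

\begin{remark}
Covers of annuli also appear in~\cite{RafiSchleimer09}, as the base of
an induction.  There the vertices are arcs, and the distance between
distinct arcs is one more than their intersection number.  Lifting
divides the intersection number by $\Degree$, up to an error of one, so
that case is immediate.  We shall not use it.
\end{remark}

One inequality is quickly dealt with.  Adjacent vertices of $\calC(S)$
meet at most twice, so their lifts meet at most $2\Degree$ times.  Two
lifts of the same curve are equal or disjoint.  Hence (C) gives
\begin{equation}
\label{Eqn:Easy}
d_\Sigma(\alpha, \beta) \leq (4\Degree + 1)\, d_S(a,b) + 1.
\end{equation}

For the other inequality we work with the connected surface $\hatSig =
P^{-1}(\punS)$, which is an unbranched cover of $\punS$.  It is obtained
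from $\punSig$ by deleting finitely many points; these are restored in
Section~\ref{Sec:Embedding}.  Fix a complete hyperbolic metric of finite
area on $\punS$ and lift it to $\hatSig$.

\section{Essential graphs}

Let $X \subset \punS$ be a finite connected graph.  We call $X$ {\em
essential} if it lies in no trivial disk.  We say that $X$ {\em carries}
a curve $c$ if $c$ can be isotoped into a thin regular neighborhood of
$X$ so as to run along each edge at most twice.  For example, $X$
carries its embedded cycles and the boundary components of its regular
neighborhood.

\begin{lemma}
\label{Lem:Graph}
Let $X$ be an essential graph with regular neighborhood $Y$.
\begin{enumerate}
\item
If $P^{-1}(X)$ is disconnected then some component of $\bdy Y$ is
essential.
\item
If $\chi(X) = -1$ then $X$ carries an essential curve.
\end{enumerate}
\end{lemma}

\begin{proof}
If some component of $\bdy Y$ is essential then both conclusions hold.
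So suppose that each component bounds a trivial disk.  These disks
cannot contain $X$, so $\punS$ is obtained by attaching them to $Y$.
Thus $\pi_1(X)$ surjects onto $\pi_1(\punS)$ and $P^{-1}(X)$ is
connected.  This proves~(1).  Also, $Y$ is not a pair of pants, since
$\calC(S)$ is not empty.  So if $\chi(X) = -1$ then $Y$ is a one-holed
torus.  Any embedded cycle of $X$ is then non-zero in $H_1(Y)$, hence
non-separating, and hence essential.
\end{proof}

\begin{lemma}
\label{Lem:Three}
Let $a$ and $b$ be essential curves in minimal position.  If $I \subset
a$ and $J \subset b$ are compact arcs with $|I \cap J| \geq 3$ then the
graph $I \cup J$ is essential.
\end{lemma}

\begin{proof}
Suppose that $I \cup J$ lies in a trivial disk.  Choose a component of
the preimage of this disk in the upper half-plane, and let $G$ be its
stabilizer.  The lifts of $J$ in this component form one $G$--orbit, and
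a lift of $I$ in the component meets them in at least three points.  So,
by (A), some lift $\tilde a$ of $a$ crosses three distinct lifts of $b$,
once each, and these lie in one $G$--orbit.  In particular $G$ is
non-trivial, and we may take it to be generated by $z \mapsto z + 1$.
The three lifts of $b$ are disjoint horizontal translates of a line with
both endpoints on the real axis.  So the three regions beneath them are
disjoint.  But each region contains an end of $\tilde a$, a
contradiction.
\end{proof}

\section{An estimate for broken lifts}

\begin{definition}
Cut a curve $a \subset \punS$ into at most six compact arcs and choose a
lift of each arc to $\hatSig$.  The union of the chosen lifts is a {\em
broken lift} of $a$.  The points where $a$ was cut are its {\em breaks}.
\end{definition}

\begin{proposition}
\label{Prop:Estimate}
If essential curves $a$ and $b$ have disjoint broken lifts $\alpha$ and
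$\beta$, then $d_S(a,b) \leq 2\Degree\Dist$.
\end{proposition}

We first arrange the curves.  After a small perturbation, $a$ and $b$
are transverse and no break is a crossing point.  If they form a bigon,
push $a$ across an innermost one, and lift this isotopy to each arc of
$\alpha$.  Two crossings disappear and nothing moves over the others, so
$\alpha$ and $\beta$ are again disjoint.  We may therefore assume that
$a$ and $b$ are in minimal position.

A {\em segment} is a compact subarc of $a$ or of $b$ whose endpoints are
not crossings.  Let $I \subset a$ be a segment that contains no break
and meets $b$ at least three times.  It has $\Degree$ disjoint lifts.
Color a lift {\em black} if it meets $\beta$ and {\em white} otherwise.
Let $n(I)$ be the number of black lifts.  Some lift is black, because
$P(\beta) = b$.  The lift contained in $\alpha$ is white.  Thus
\begin{equation}
\label{Eqn:Count}
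1 \leq n(I) \leq \Degree - 1.
\end{equation}

The points of $I \cap b$ cut $b$ into closed arcs, called the {\em
rungs} of $I$.  A rung is {\em bad} if one of its lifts joins a black
lift of $I$ to a white one.  Otherwise it is {\em good}.  Set $\Num =
60\,\Euler$.

\begin{lemma}
\label{Lem:Few}
Let $J$ be either $b$ or a segment of $b$ meeting $I$.  If $J$ contains
at most $\Num$ bad rungs then any essential curves $c, c'$ carried by $I
\cup J$ satisfy $d_S(c, c') \leq 2\Dist$.
\end{lemma}

\begin{proof}
Suppose first that $|I \cap J| \leq 2\Num + 2$.  Draw $c$ and $c'$
parallel along the edges.  Each passes through a small disk about a
point of $I \cap J$ at most four times.  So $i(c,c') \leq 16(2\Num + 2)
\leq 2000\,\Euler$ and we are done.

Otherwise $J$ contains $2\Num + 2$ consecutive rungs, and so contains
two adjacent good rungs.  Let $X$ be the union of $I$ and the good rungs
in $J$.  By Lemma~\ref{Lem:Three} this graph is essential.  Its preimage
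is disconnected, since no path in it leads from black to white.  By
Lemma~\ref{Lem:Graph}, a thin neighborhood of $X$ has an essential
boundary component $e$.  Now $e$ meets $I \cup J$ at most $2\Num + 2$
times: at most twice in each bad rung and at most once at each end of
$J$.  So $i(e,c)$ and $i(e,c')$ are at most $4\Num + 4$, and both $c$
and $c'$ lie within distance $\Dist$ of $e$.
\end{proof}

\begin{lemma}
\label{Lem:Many}
If a segment $J \subset b$ contains at least $\Num$ bad rungs then there
is a segment $I' \subset I$ with $|I' \cap J| = 3$ and $n(I') < n(I)$.
\end{lemma}

\begin{proof}
We find a bad rung that is followed by two rectangles, and then lift the
rectangles.

Let $r = |I \cap J| - 1$.  So $J$ contains $r$ rungs.  Also $I$ contains
$r$ {\em returns}: arcs between consecutive points of $I \cap J$.  Slit
$\punS$ open along $J$, and then cut along the returns.  For each
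resulting piece $W$, let $k(W)$ be the number of its sides that are
returns.  Slitting lowers the Euler characteristic by one and each cut
raises it by one, so
\[
\sum_W k(W) = 2r
\quad\text{and}\quad
\sum_W \left( \frac{k(W)}{2} - \chi(W) \right) = \Euler + 1.
\]
By (A) no return is homotopic into $J$ relative to its endpoints, so no
piece is an unpunctured disk with $k = 1$.  The {\em rectangles}
(unpunctured disks with $k = 2$) contribute zero to the second sum, and
every other piece contributes at least $k(W)/6$.  Hence there are at
least $r - 3(\Euler + 1)$ rectangles.

Discard every rectangle that contains an endpoint of $I$, an endpoint of
$J$, or a break of $b$.  There are at most ten such points, each in at
most two rectangles.  So at least $r - 26\,\Euler$ rectangles remain.
Each of these is bounded by two returns and two rungs.

The rungs in $J$ have $2r$ transverse orientations in all.  When a
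transversely oriented rung points into a remaining rectangle, define its
{\em successor} to be the opposite rung, pointing out of the rectangle.
The successor map is injective, and is undefined in at most $52\,\Euler$
cases.  So its second iterate is undefined in at most $104\,\Euler <
2\Num$ cases.  Therefore some bad rung $\rho$, suitably oriented, has a
second successor.

Glue the two rectangles traversed along the middle rung.  This gives a
rectangle $R$, immersed in $\punS$, with $\rho$ at one end.  The two
{\em long sides} of $R$ are subarcs of $I$, each meeting $J$ exactly
three times.  Since $b$ is simple and forms no bigon with $a$, every arc
of $b$ in $R$ runs from one long side to the other.  These arcs contain
no breaks, so each of their lifts is contained in $\beta$ or is disjoint
from it.  Hence, in any lift of $R$, either both long sides meet $\beta$
or neither does.

As $\rho$ is bad, there is a lift of $R$ with one long side in a white
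lift of $I$ and the other in a black lift of $I$.  The first side misses
$\beta$, and so the second does too.  Let $I'$ be the image of the second
side, lengthened slightly to make it a segment.  Every white lift of $I$
contains a white lift of $I'$, and so does at least one black lift.
Thus $n(I') < n(I)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Estimate}]
We may assume that $|a \cap b| \geq 13$, as otherwise $d_S(a,b) \leq
\Dist$.  Choose a segment $J_0 \subset b$ that meets $a$ exactly
thirteen times.  Since $a$ has at most six breaks, there is a segment
$I_0 \subset a$ without breaks such that $|I_0 \cap J_0| = 3$.

Suppose that we have segments $I_j \subset I_0$ and $J_j \subset b$ with
$|I_j \cap J_j| = 3$.  Their union has Euler characteristic $-1$.  By
Lemmas~\ref{Lem:Graph} and~\ref{Lem:Three} it carries an essential curve
$c_j$.  If $I_j$ has at most $\Num$ bad rungs in all of $b$, we stop.
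Otherwise lengthen $J_j$, one rung at a time, to a segment $J_{j+1}$
containing exactly $\Num$ bad rungs of $I_j$.  Lemma~\ref{Lem:Many}
provides $I_{j+1} \subset I_j$ with $|I_{j+1} \cap J_{j+1}| = 3$ and
$n(I_{j+1}) < n(I_j)$.  By~\eqref{Eqn:Count} the process stops at some
index $m \leq \Degree - 2$.

A parallel copy of $a$ meets $I_0 \cup J_0$ thirteen times, so $i(a,c_0)
\leq 26$ and $d_S(a, c_0) \leq \Dist$.  For $j < m$, both $c_j$ and
$c_{j+1}$ are carried by $I_j \cup J_{j+1}$.  Finally, both $c_m$ and
$b$ are carried by $I_m \cup b$.  Applying Lemma~\ref{Lem:Few} to each of
these pairs gives
\[
d_S(a,b) \leq \Dist + 2(m+1)\Dist \leq 2\Degree\Dist. \qedhere
\]
\end{proof}

\section{Geodesics in the cover}

\begin{lemma}
\label{Lem:Shadow}
Every neighborhood of a closed geodesic $\gamma \subset \hatSig$
contains a broken lift of an essential curve $c \subset \punS$.  If the
set $P(\gamma)$ is a simple closed curve then we may take $c =
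P(\gamma)$.
\end{lemma}

\begin{proof}
The second statement is clear, so assume that $P(\gamma)$ crosses
itself.  Parameterize it as a periodic geodesic $g \from \mathbb{R} \to
\punS$, where $g(0)$ is not a crossing point.  Let $t > 0$ be the first
time at which $g(t)$ lies in $g([0,t))$.  Then extend backwards: let $s
< 0$ be the least number such that $g$ is injective on $(s,t)$.  The
graph $X = g([s,t])$ is an arc with both endpoints attached to its
interior.  So $\chi(X) = -1$, and $X$ has at most two vertices and at
most three edges.

We claim that $X$ is essential.  The arc passes straight through each
vertex, so every corner of $\punS \setminus X$ has angle $\theta \leq
\pi$.  The exterior angles $\pi - \theta$ are thus non-negative, and
their total is
\[
\sum_{v} \big( \operatorname{valence}(v) - 2 \big)\,\pi
   = -2\pi\chi(X) = 2\pi.
\]
By Gauss--Bonnet, the exterior angles of a hyperbolic polygon add up to
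more than $2\pi$.  So no component of $\punS \setminus X$ is an
unpunctured disk.  But if $X$ lay in a trivial disk then it would
enclose two disk faces, at most one of them punctured.  This proves the
claim.

By Lemma~\ref{Lem:Graph}, $X$ carries an essential curve $c$.  Draw $c$
very close to $X$ and cut it, near the vertices, into at most six arcs,
each following one edge.  Each edge has a lift inside $\gamma$, so each
arc has a lift inside the given neighborhood.
\end{proof}

\begin{proposition}
\label{Prop:Unbranched}
If $\alpha \in \Pi(a)$ and $\beta \in \Pi(b)$ then
\[
d_S(a,b) \leq 2\Degree\Dist \cdot d_{\hatSig}(\alpha, \beta).
\]
\end{proposition}

\begin{proof}
The surface $\punS$ has positive genus or at least four punctures.
Since $\Degree \geq 2$, either $\hatSig$ has positive genus and
$\chi(\hatSig) \leq -2$, or else $\chi(\hatSig) \leq -4$.  So edges of
$\calC(\hatSig)$ record disjointness.

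Let $\gamma_0, \ldots, \gamma_\ell$ be the closed geodesics representing
a shortest path from $\alpha$ to $\beta$ in $\calC(\hatSig)$.  By (B)
they have neighborhoods such that consecutive ones are disjoint.
Lemma~\ref{Lem:Shadow} gives essential curves $c_0, \ldots, c_\ell$ with
broken lifts in these neighborhoods.  As $\gamma_0$ and $\gamma_\ell$
cover the geodesics representing $a$ and $b$, we may take $c_0 = a$ and
$c_\ell = b$ in $\calC(S)$.  By Proposition~\ref{Prop:Estimate} we have
$d_S(c_j, c_{j+1}) \leq 2\Degree\Dist$ for each $j$.
\end{proof}

\section{The quasi-isometric embedding}
\label{Sec:Embedding}

For a covering of surfaces we have $\hatSig = \punSig$, and the proof is
already complete.  In general we must fill in the regular points of
$\Sigma$ that lie over orbifold points of $S$.

\begin{lemma}
\label{Lem:Fill}
If $\alpha \in \Pi(a)$ and $\beta \in \Pi(b)$ then
\[
d_{\hatSig}(\alpha, \beta) \leq 5\, d_\Sigma(\alpha, \beta) + 1.
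\]
\end{lemma}

\begin{proof}
Put $a$ and $b$ in minimal position in $\punS$.  We claim that $\alpha$
and $\beta$ are then in minimal position in $\punSig$.  If not, choose
an innermost bigon $B \subset \punSig$ between $P^{-1}(a)$ and
$P^{-1}(b)$.  By Lemma~\ref{Lem:Defined} it contains no entire component
of either preimage.  So its interior is a component of $\Sigma \setminus
P^{-1}(a \cup b)$, and is an orbifold cover of a component $B'$ of $S
\setminus (a \cup b)$.  The sides of $B'$ alternate between $a$ and $b$,
so $B'$ has at least two corners.  As $B$ has only two, this cover has
degree one.  So $B'$ is a bigon without orbifold points, a
contradiction.

If $d_\Sigma(\alpha, \beta) = 0$ then, by the claim, $\alpha$ and $\beta$
are disjoint and the lemma holds.  Otherwise take a shortest path from
$\alpha$ to $\beta$ in $\calC(\Sigma)$.  Keeping $\alpha$ and $\beta$
fixed, draw the remaining vertices one at a time, each in minimal
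position with all curves already drawn.  To achieve this, repeatedly
push the new curve across an innermost bigon that it forms with an
earlier one.  Any other curve entering that bigon runs from one side to
the other, so each push lowers the total number of crossings.

After a small perturbation all of the curves lie in $\hatSig$, where
they are still essential.  Consecutive curves meet at most twice.  By
(C) they are at distance at most five in $\calC(\hatSig)$.
\end{proof}

\begin{theorem}
\label{Thm:Cover}
The relation $\Pi \from \calC(S) \to \calC(\Sigma)$ is a
$\Quasi$--quasi-isometric embedding for $\Quasi = 10\,\Degree\Dist$.  In
particular, $\Quasi$ is determined by $\Degree$ and the topology of $S$.
\end{theorem}

\begin{proof}
Proposition~\ref{Prop:Unbranched} and Lemma~\ref{Lem:Fill} give
\[
d_S(a,b) \leq 10\,\Degree\Dist \cdot d_\Sigma(\alpha, \beta)
   + 2\Degree\Dist.
\]
The other inequality is~\eqref{Eqn:Easy}, since $4\Degree + 1 \leq
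10\,\Degree\Dist$.
\end{proof}

\section{An application to uniform constants}

The topology of $S$ enters Theorem~\ref{Thm:Cover} only through $\Dist$.
To control $\Dist$ we quote the following result, which has not been
used so far.  Write $\xi = 3g + p - 4$, where $\punS$ has genus $g$ and
$p$ punctures.

\begin{theorem}[{Aougab~\cite[Theorem~1.2]{Aougab13}}]
\label{Thm:Aougab}
Fix $\lambda \in (0,1)$.  If $\xi$ is sufficiently large, depending on
$\lambda$, and if $d_S(a,b) \geq k \geq 3$, then
\[
i(a,b) \geq \left( \xi^\lambda / f(\xi) \right)^{k-2},
\]
where $f(\xi) = O(\log \xi)$. \qed
\end{theorem}

\begin{corollary}
\label{Cor:Uniform}
There is a universal constant $\Univ$ such that, for every orbifold
covering of degree $\Degree$ as above, $\Pi$ is a
$\Univ\Degree$--quasi-isometric embedding.  Outside of finitely many
topological types of $\punS$ one may take $\Univ = 30$.
\end{corollary}

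\begin{proof}
Apply Theorem~\ref{Thm:Aougab} with $\lambda = 3/4$ and $k = 4$.  Since
$\Euler \leq \xi + 2$, we have $\xi^{3/2}/f(\xi)^2 > 2000\,\Euler$ once
$\xi$ is large, and then $\Dist \leq 3$.  For each of the finitely many
remaining types $\Dist$ is finite, by (C).  Now apply
Theorem~\ref{Thm:Cover}.
\end{proof}

\begin{remark}
The constants of Aougab, Patel and Taylor~\cite{APT22} have order
$\Degree\,\Euler^{13}$ for closed surfaces and $\Degree^5\Euler^{38}$
for punctured surfaces.  They also show that linear dependence on the
degree cannot be improved.
\end{remark}

\end{document}
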